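\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Stiffness crossover and spinon pairing in frustrated antiferromagnets
at arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the anisotropic $CP^{M-1}$ model of a noncollinear quantum
antiferromagnet for any ratio of the bare longitudinal and transverse
stiffnesses. For ratios below one, we show that the longitudinal stiffness
obeys an exact series law, and that incommensurability has scaling dimension
exactly 1 at the $CP^{M-1}$ point. We obtain the whole crossover to the $O(2M)$
point at order $1/M$, allowing for unequal spin-wave velocities. For ratios
above one, we show that the $O(2M)$ behavior survives at large $M$, however
large the ratio. For physical spins it need not survive. We prove, for a
finite-range lattice regularization with $M=2$, that beyond a finite ratio
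spinon pairs condense while single spinons keep a finite correlation length.
\end{abstract}
\maketitle

This paper concerns the range of anisotropies over which a frustrated
antiferromagnet acquires $O(4)$ symmetry at its quantum critical point, and the
way in which this symmetry is reached. A noncollinear state has two spin
stiffnesses, $\rho_\parallel$ and $\rho_\perp$, and the enlarged symmetry
requires them to become equal. Chubukov, Sachdev and Senthil~\cite{CSS}
generalized the spinon field to $M$ components and showed, to order $1/M$, that
a small difference between the stiffnesses dies out at criticality. Chubukov
and Starykh~\cite{CS} extended this conclusion to all bare ratios
$0<\rho^0_\parallel/\rho^0_\perp\le1$. For equal spin-wave velocities, they
gave the crossover from the $CP^{M-1}$ to the $O(2M)$ point at $M=\infty$, and
its $1/M$ correction close to the $O(2M)$ point. They left open whether the
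$O(4)$ behavior extends to arbitrarily large ratios or gives way to a binding
of spinons. Azaria, Lecheminant and Mouhanna~\cite{ALM} found the flow near two
dimensions and matched it to the $1/M$ expansion near each fixed point. Later
work has refined the two ends of the flow. The dimension of the anisotropy at
the $O(2M)$ point is known to five loops near four dimensions~\cite{HHKR}, and
the instability of the $CP^{M-1}$ point has been studied
numerically~\cite{BPV}. To our knowledge, the crossover function in $2+1$
dimensions has not been given beyond $M=\infty$, and the question of large
ratios has remained open.

We address both problems. We first derive a series law for $\rho_\parallel$ and
the crossover exponent, both valid to all orders in $1/M$. We then compute the
complete crossover at order $1/M$. Finally, we show that the answer at large
ratios is twofold: the $O(2M)$ behavior persists at large $M$, but it can fail
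at $M=2$. The last statement is a theorem. The others are derived within the
$1/M$ expansion.

We start from the action of Refs.~\cite{CSS,CS},
\begin{equation}
S=2\rho^0_\perp\int d\tau\,d^2r\sum_\mu\left[|\partial_\mu z|^2
+\gamma_\mu({\rm Im}\,z^\dagger\partial_\mu z)^2\right],\qquad z^\dagger z=1 .
\label{action}
\end{equation}
The bare transverse velocity is set to one. For the two spatial directions,
$1+\gamma_s=\rho^0_\parallel/\rho^0_\perp$. For the time direction,
$1+\gamma_\tau=\chi^0_\parallel/\chi^0_\perp$ is the ratio of the uniform
susceptibilities. We write $\rho_{\perp\mu}=(\chi_\perp,\rho_\perp,\rho_\perp)$,
and similarly $\rho_{\parallel\mu}$.

Consider first $-1<\gamma_\mu<0$. After rescaling $z$ so that
$|z|^2=2\rho^0_\perp\equiv M/g$, the action is equivalent to
\begin{equation}
{\cal L}=|(\partial_\mu-iA_\mu)z|^2+2\sum_\mu\kappa_\mu A_\mu^2
+i\lambda\left(|z|^2-\frac Mg\right),\qquad
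\frac1{\kappa_\mu}=\frac1{\rho^0_{\parallel\mu}}-\frac1{\rho^0_\perp},
\label{proca}
\end{equation}
as one checks by integrating out $A_\mu$. The $CP^{M-1}$ model corresponds to
$\kappa_\mu=0$, and the $O(2M)$ model to $\kappa_\mu=\infty$. We use a
regularization which preserves the gauge invariance of the first term.

We make the Stueckelberg substitution $A=A^T+\partial\theta$, $z=e^{i\theta}w$,
with $\partial\cdot A^T=0$. The field $\theta$ then appears only in the mass
term. Integrating it out leaves the $CP^{M-1}$ model for $w$ in the Landau
gauge, plus a quadratic form in $A^T$. The gauge variation of a quadratic form
is linear in $A$, so the usual Ward identity of massive
electrodynamics~\cite{ZJ} applies. It says that the one-particle irreducible
(1PI) functional is the sum of this same form, unrenormalized, and a
gauge-invariant functional.

In the ordered state we write $w_1=v+(\zeta+i\eta)/\sqrt2$. We denote by $\pi$
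any real component of $w_2,\dots,w_M$, normalized in the same way. Charge
conjugation separates $\eta$ and $A$ from $\zeta$ and $\lambda$. In the
gauge-invariant functional, $\eta$ and $A^T$ can enter the quadratic terms only
through $\partial_\mu\eta/(\sqrt2v)-A^T_\mu$. With $\theta$ restored, the
long-wavelength Lagrangian of this sector is therefore
\begin{equation}
2\sum_\mu\left[\rho_{H\mu}(\partial_\mu\varphi-A_\mu)^2
+\kappa_\mu A_\mu^2\right],\qquad \varphi=\theta+\frac{\eta}{\sqrt2v}.
\label{low}
\end{equation}
Here $\varphi$ is the phase of $z$, and the equation defines the coefficients
$\rho_{H\mu}$. Eliminating $A_\mu$, we find the series law
\begin{equation}
\frac1{\rho_{\parallel\mu}}=\frac1{\kappa_\mu}+\frac1{\rho_{H\mu}} .
\label{series}
\end{equation}
The stiffnesses in this relation are fully renormalized, while $\kappa_\mu$
keeps its bare value. The 1PI two-point functions of $w$ at small momenta are
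\begin{equation}
\Gamma_{\eta\eta}(p)=\frac2{v^2}\sum_\mu\rho_{H\mu}p_\mu^2,\qquad
\Gamma_{\pi\pi}(p)=\frac2{v^2}\sum_\mu\rho_{\perp\mu}p_\mu^2 .
\label{gammas}
\end{equation}

The same identity fixes the crossover exponent. In the Landau gauge the mass
term does not worsen the power counting, because it adds a bounded term to a
photon kernel that grows linearly with momentum. All counterterms are thus
local and gauge invariant. None of them is proportional to $A_\mu^2$, and the
normalization of $A_\mu$ is fixed by the covariant derivative. Hence
$\kappa_\mu$ is not renormalized. Apart from constants that are absorbed into
$\lambda$, its only effect on the counterterms is to shift the critical
coupling $g_c$. Its scaling dimension at the $CP^{M-1}$ point is the canonical
one,
\begin{equation}
y_\kappa=1\quad\hbox{to all orders in }1/M .
\label{y}
\end{equation}
The crossover therefore takes place at $\kappa\sim(g_c-g)^{\nu_{CP}}$, where
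$\nu_{CP}$ is the correlation length exponent of the $CP^{M-1}$ model. Since
$\rho_\perp$ also scales as an inverse length, the scaling variables are
\begin{equation}
x_s=\rho_\perp/\kappa_s,\qquad x_\tau=\chi_\perp/\kappa_\tau .
\end{equation}
They are large near the $CP^{M-1}$ point and vanish at the transition.

We now compute $\rho_{H\mu}/\rho_{\perp\mu}$ to order $1/M$. At $M=\infty$ we
have $\rho_{H\mu}=\rho_{\perp\mu}=v^2/2$, and $\eta$ does not mix with $A^T$.
The spinon loops give the kernels $M/(8k)$ for $\lambda$ and $Mk/16$ for $A^T$.
The condensate adds the terms $\sqrt2\,v\,i\lambda\zeta$ and $v^2(A^T)^2$. With
$m=16v^2/M$, the propagators are
\begin{gather}
G_\pi=G_\eta=\frac1{k^2},\qquad G_\zeta=\frac1{k(k+m)},\qquad
\langle\lambda\lambda\rangle=\frac8M\,\frac{k^2}{k+m},\nonumber\\
D_{\mu\nu}=\frac{16}M\sum_e\frac{e_\mu e_\nu}{k+a_e},\qquad
a_e=2m\left(1+\frac1{x_e}\right).
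\label{props}
\end{gather}
The sum runs over the two polarizations $e\perp k$. The values $x_e$ follow
from minimizing the mass term over $\theta$. The polarization normal to the
plane of $k$ and the $\tau$ axis has $x_e=x_s$. For the other one,
\begin{equation}
x_e=x(u)\equiv u^2x_s+(1-u^2)x_\tau,\qquad u=k_\tau/k .
\end{equation}

The calculation is short because nearly all diagrams are common to
$\Gamma_{\eta\eta}$ and $\Gamma_{\pi\pi}$. The exchange of $\lambda$ and the
contact term $A^2|w|^2$ contribute equally to both. A diagram with one
$\lambda$ vertex and one $A$ vertex would need $\langle\eta A^T\rangle$, which
is zero. Only the exchange of $A^T$ remains. Its vertex,
$-2\zeta A^T\cdot\partial\eta$, turns $\eta$ into $\zeta$, whereas the
corresponding vertex for $\pi$ turns it into another $\pi$. To order $p^2$, and
with $\int_k=\int d^3k/(2\pi)^3$,
\begin{equation}
\Gamma_{\eta\eta}-\Gamma_{\pi\pi}=4p_\mu p_\nu\int_k D_{\mu\nu}(G_\pi-G_\zeta)
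=4p_\mu p_\nu\int_k\frac{m\,D_{\mu\nu}}{k^2(k+m)} .
\label{diff}
\end{equation}
This integral converges at both ends. Its radial part is
\begin{equation}
\int_0^\infty\frac{m\,dk}{(k+a_e)(k+m)}=F(x_e),\qquad
F(x)=\frac{x}{x+2}\ln\left(2+\frac2x\right).
\end{equation}
It follows that $\rho_{H\mu}/\rho_{\perp\mu}-1$ is $32/(\pi^2M)$ times the
angular average of $\sum_e e_\mu^2F(x_e)$. Substituting this into
(\ref{series}), we obtain, up to $O(1/M^2)$,
\begin{align}
\frac{\rho_\perp}{\rho_\parallel}&=1+x_s-\frac{16}{\pi^2M}
\left[F(x_s)+\int_0^1du\,u^2F(x(u))\right],\nonumber\\
\frac{\chi_\perp}{\chi_\parallel}&=1+x_\tau-\frac{32}{\pi^2M}
\int_0^1du\,(1-u^2)F(x(u)) .
\label{full}
\end{align}
For equal velocities, $x_s=x_\tau=x$, these reduce to
\begin{equation}
\frac{\rho_\perp}{\rho_\parallel}=1+x-\frac{64}{3\pi^2M}\,
\frac{x}{x+2}\ln\left(2+\frac2x\right).
\label{iso}
\end{equation}
Equations (\ref{full}) and (\ref{iso}) describe the entire crossover. The first
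two terms of (\ref{iso}) are the result of Ref.~\cite{CS}. At $x\to\infty$ no
logarithm survives, as (\ref{y}) requires, and $\rho_H/\rho_\perp$ tends to the
universal number $1+64\ln2/(3\pi^2M)$.

These formulas pass two independent checks. At small $x$ we have
$F\simeq-(x/2)\ln x$. The logarithmic terms in (\ref{full}) then act on the
vector $(x_\tau,x_s)$ as
\[
\frac{16\ln x}{15\pi^2M}\begin{pmatrix}8&2\\1&9\end{pmatrix}.
\]
The matrix has eigenvalues 10 and 7. The anisotropies therefore vanish as
$\rho_\perp^{\phi}$ with $\phi_1=1+32/(3\pi^2M)$ and
$\phi_2=1+112/(15\pi^2M)$. These are the two exponents of Ref.~\cite{CSS}.

The second check tests the whole function. In $d$ dimensions the two kernels
are $MB_dk^{d-4}$ and $MB_dk^{d-2}/(d-1)$, where $B_d$ is the coefficient of
the massless bubble. The integral (\ref{diff}) is elementary in the variable
$k^{d-2}$, and for equal velocities it gives
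\[
\frac{\rho_H}{\rho_\perp}-1=\frac{4(d-1)^2S_d}{d(d-2)MB_d}\,
\frac{\ln\alpha}{\alpha-1},\qquad \alpha=(d-1)\left(1+\frac1x\right),
\]
where $S_d$ is the area of the unit sphere divided by $(2\pi)^d$. As $d\to2$,
$B_d\simeq1/[\pi(d-2)]$, and we get
$\rho_\perp/\rho_\parallel=1+x-(x/M)\ln(1+1/x)$. This is the $1/M$ expansion of
the one-loop relation $x=R^{-1}(1-R)^{1-1/M}$, with
$R=\rho_\parallel/\rho_\perp$, which follows from the flow invariant of
Ref.~\cite{ALM}.

It remains to relate $\rho_\perp$ to the distance from the transition,
$t=1/g-1/g_c(\kappa)$. We do this for equal velocities, when $a_e=a$. The
self-energy of $\pi$ is
\[
\Sigma(p)=\int_k\frac{\langle\lambda\lambda\rangle-4p_\mu p_\nu D_{\mu\nu}}
{(k+p)^2}+{\rm const}.
\]
Its $p^2$ term gives, with a cutoff $\Lambda$,
\begin{equation}
2\rho_\perp=v^2\left[1+\frac4{3\pi^2M}\ln\frac\Lambda m
-\frac{64}{3\pi^2M}\ln\frac\Lambda a\right].
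\label{rho}
\end{equation}
Since $\pi$ is massless, the constraint reads
\[
\frac Mg=v^2+M\int_p\left[\frac1{p^2}-\frac{\Sigma(p)-\Sigma(0)}{p^4}\right]
+\frac12\int_k(G_\zeta-G_\pi).
\]
We integrate over $p$ first, using
\[
\int_p\frac1{p^4}\left[\frac1{(k+p)^2}-\frac1{k^2}\right]=0,\qquad
\int_p\frac{4[p^2-(p\cdot k)^2/k^2]}{p^4(k+p)^2}=\frac1{4k}.
\]
The fluctuation terms in the constraint become
$\int_k\{4/[k(k+a)]-m/[2k^2(k+m)]\}$. We then subtract the same equation at
$v=0$, where $a$ is replaced by $a/(1+x)$, and use (\ref{rho}). Up to a
nonuniversal constant factor,
\begin{equation}
\frac{Mt}{2\rho_\perp}=1-\frac{16}{\pi^2M}\left[\frac13\ln\frac\Lambda m
+\frac83\ln\frac\Lambda a-\frac{4\ln(1+x)}x\right].
\end{equation}
The effective exponent $\nu_{\rm eff}=d\ln\rho_\perp/d\ln t$, taken at fixed
$\kappa$, is thus
\begin{equation}
\nu_{\rm eff}=1-\frac{16}{\pi^2M}\left[3+\frac4{3(1+x)}
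-\frac{4\ln(1+x)}x\right].
\label{nu}
\end{equation}
It runs from the known $CP^{M-1}$ value $1-48/(\pi^2M)$~\cite{HLM} at
$x=\infty$ to the $O(2M)$ value $1-16/(3\pi^2M)$ at $x=0$. We do not confirm
the value $1+16/(\pi^2M)$ quoted for the former limit in Ref.~\cite{CS}.

We turn now to $\rho^0_\parallel>\rho^0_\perp$, and take
$\gamma_s=\gamma_\tau=\gamma>0$. Here $\kappa<0$, and the propagator $D$ in
(\ref{props}) has a pole at a momentum comparable to the cutoff. The continuum
theory cannot tell whether this pole signals an instability. We therefore put
(\ref{action}) on the cubic lattice,
\begin{equation}
S=\sum_{i,\mu}\left[|z_{i+\mu}-z_i|^2+\frac{\gamma g}Mj_{i\mu}^2\right],\qquad
j_{i\mu}={\rm Im}\,z_i^\dagger z_{i+\mu},\qquad |z_i|^2=\frac Mg .
\label{lat}
\end{equation}
At $\gamma=0$, the $O(2M)$ symmetry implies
$\langle j_{i\mu}^2\rangle\le(M/g)^2/(2M-1)$. By Jensen's inequality, the free
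energy per site obeys $0\le f(\gamma)-f(0)\le3\gamma/g$. Its leading term, of
order $M$, is then independent of $\gamma$, and no competing saddle point can
take over. Let $G(k)=1/\hat k^2$, with $\hat k_\mu=2\sin(k_\mu/2)$. At
$M=\infty$ we have $v^2=M(1/g-1/g_c)$, where $1/g_c=G_0\equiv\int_kG=0.2527$.

We decouple the last term in (\ref{lat}) as $Mb^2/(\gamma g)+2ibj$, with a real
link field $b$. By charge conjugation, $b$ does not mix with $\lambda$.
Integrating out $z$, we find its kernel,
\begin{gather}
(D_b^{-1})_{\mu\nu}=\frac{2M}{\gamma g}\delta_{\mu\nu}+4MC_{\mu\nu}(q)
+2v^2\frac{\hat q_\mu\hat q_\nu}{\hat q^2},\nonumber\\
C_{\mu\nu}(q)=\int_k\sin\left(k_\mu+\frac{q_\mu}2\right)
\sin\left(k_\nu+\frac{q_\nu}2\right)G(k)G(k+q).
\label{kernel}
\end{gather}
Now $G\ge1/12$, and the product of the sines integrates to
$\delta_{\mu\nu}/2$. Hence $C(q)\ge1/288$ as a matrix, and
\begin{equation}
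0<D_b(q)\le72/M\qquad\hbox{for all $q$ and all }0<\gamma\le\infty .
\label{bound}
\end{equation}
The pole is thus an artifact of the continuum approximation.

At $q=0$, an integration by parts gives
$C_{\mu\nu}=\frac12\delta_{\mu\nu}\int_kG\cos k_1
=\frac12(G_0-\frac16)\delta_{\mu\nu}$. The leading correction is the continuum
term $-(q/64)(\delta_{\mu\nu}-q_\mu q_\nu/q^2)$. With $A=-ib$, the kernel at
small $q$ coincides with that of (\ref{proca}), provided that
$\kappa=-\rho^0_\perp(1/\gamma+1-g/6)$. At $M=\infty$, therefore,
\begin{equation}
\frac{\rho_\perp}{\rho_\parallel}=1+x,\qquad
x=-\frac{1-g/g_c}{1/\gamma+1-g/6}.
\label{large}
\end{equation}
The denominator exceeds $1-g_c/6\simeq0.34$. The stiffnesses become equal at
$g_c$ even for $\gamma=\infty$.

At order $1/M$, we divide the loop momenta into those of order one and those
much smaller than one. The former generate local terms, which shift $g_c$,
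rescale the fields, and change $1/\kappa$ by a relative amount $O(1/M)$. These
corrections depend on $\gamma$ only through $D_b$, so by (\ref{bound}) they
stay bounded as $\gamma\to\infty$. For the latter, the propagators and vertices
are those of the continuum theory, with $k\ll|a|$. (The term $A^2|z|^2$ is
restored by a shift of $\lambda$.) These momenta give the small-$x$ logarithms
found above, whose coefficients do not depend on the sign of $\kappa$. The
exponents are thus those of the $O(2M)$ model, and
\begin{equation}
\frac{\rho_\parallel}{\rho_\perp}-1\simeq c(\gamma)
\left(1-\frac g{g_c}\right)^{1+16/(3\pi^2M)},
\end{equation}
where $c(\gamma)$ is bounded on $0<\gamma\le\infty$.

We next show that this conclusion cannot be carried over to $M=2$ in general.
The reason is visible in the algebra of two-component unit spinors. Define
${\bf N}=z^\dagger\boldsymbol\sigma z$ and the pair field
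$\boldsymbol\Psi=z^Ti\sigma_2\boldsymbol\sigma z$. The latter is the amplitude
of the physical spin modulation~\cite{CSS}. From
$|z^\dagger z'|^2=(1+{\bf N}\cdot{\bf N}')/2$ and
$(z^\dagger z')^2=\boldsymbol\Psi^*\cdot\boldsymbol\Psi'/2$ we get
\begin{align}
4({\rm Im}\,z^\dagger z')^2&=1+{\bf N}\cdot{\bf N}'
-{\rm Re}\,\boldsymbol\Psi^*\cdot\boldsymbol\Psi',\nonumber\\
4({\rm Re}\,z^\dagger z')^2&=1+{\bf N}\cdot{\bf N}'
+{\rm Re}\,\boldsymbol\Psi^*\cdot\boldsymbol\Psi' .
\label{fierz}
\end{align}
A positive $\gamma$ thus aligns the pairs, but it is blind to the sign of each
spinon.

To turn this observation into a proof, we use a regularization in which each
spinon has many neighbors. Every site $i$ of a periodic cubic lattice of even
side $L\ge6$ carries $n$ unit spinors $z_{ia}$. Let $B$ be the set of $2n$
spinors at the two ends of a nearest-neighbor bond. We take
\begin{equation}
S=\frac Kn\sum_B\sum_{\{z,z'\}\subset B}\left[|z-z'|^2
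+\gamma({\rm Im}\,z^\dagger z')^2\right]
+\frac{\epsilon K}n\sum_{i,\mu}\sum_{a,a'}
\left[1-({\rm Re}\,z_{ia}^\dagger z_{i+2\mu,a'})^2\right].
\label{model}
\end{equation}
The last term is $O(4)$ symmetric, and its weight $\epsilon$ may be arbitrarily
small. For slowly varying fields, (\ref{model}) reduces to (\ref{action}) with
$2\rho^0_\perp=nK(1+4\epsilon)$ and
$\rho^0_\parallel/\rho^0_\perp=1+\gamma/(1+4\epsilon)$. We denote by
$\boldsymbol\Psi_i$ and ${\bf N}_i$ the averages over the $n$ spinors at site
$i$, and by $|i-i'|$ the lattice distance.

Let $0<\epsilon\le1$, $n\ge1200/\epsilon$ and $\gamma\ge0$. We prove three
statements.

(a) If $K(27+6\gamma)<1$, the infinite system has a unique Gibbs state, and all
local correlations decay exponentially.

(b) If $K\le1/30$, then for every $\gamma$ and $L$,
\begin{equation}
|\langle z_{ia}^\dagger z_{i'a'}\rangle|\le5\,(4/5)^{|i-i'|}.
\label{decay}
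\end{equation}

(c) If $K=1/30$ and $\gamma\ge120$, the pairs have long-range order,
\begin{equation}
\liminf_{L\to\infty}\frac8{L^3}\sum_{i\in(2\mathbb Z)^3}
{\rm Re}\,\langle\boldsymbol\Psi_0^*\cdot\boldsymbol\Psi_i\rangle\ge\frac16 .
\label{lro}
\end{equation}

Statement (a) follows from Dobrushin's criterion~\cite{Georgii}. It requires
that the influences of all other spinors on the conditional distribution of a
given one, measured in total variation, add up to less than one. Reweighting a
distribution by $e^U$ moves it by at most $(\max U-\min U)/4$. Each spinor
enters fewer than $12n$ terms of the first sum in (\ref{model}), each with
influence at most $(2+\gamma/2)K/n$. It enters $6n$ terms of the second sum,
each with influence at most $\epsilon K/(2n)$. The total is below
$K(27+6\gamma)$.

For (b), we fix every spinor up to its sign. Only the terms $|z-z'|^2$ depend
on the signs, which therefore form an Ising model. The absolute values of the
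couplings of any one sign add up to less than $24K\le4/5$. An Ising correlation
is bounded in magnitude by the sum, over self-avoiding paths, of the products
of these absolute values~\cite{Fisher}. Each step of a path moves by at most
one lattice spacing. Summing $(4/5)^l$ over path lengths $l\ge|i-i'|$ gives
(\ref{decay}).

The proof of (c) has two steps. The first is to show that a large $\gamma$
forces the spinors at each site to form pairs. By (\ref{fierz}), the sum of
$({\rm Im}\,z^\dagger z')^2$ over the pairs in $B$ equals
$\frac12n^2(1+|{\bf N}_B|^2-|\boldsymbol\Psi_B|^2)$. Here the subscript denotes
the average over the two ends $i,i'$ of the bond, so that
$|\boldsymbol\Psi_B|^2\le(|\boldsymbol\Psi_i|^2+|\boldsymbol\Psi_{i'}|^2)/2$.
All other terms in $S$ are nonnegative, and hence
\begin{equation}
S\ge\frac32\gamma Kn\sum_i\left(1-|\boldsymbol\Psi_i|^2\right).
\label{lower}
\end{equation}
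With the measure on each sphere normalized to one, the positivity of relative
entropy gives $\langle S\rangle\le-\ln Z$.

We bound $-\ln Z$ by the variational principle. In the trial state the spinors
are independent and uniformly distributed over the region
$|{\rm Im}\,z|^2\le\delta$. Since $|{\rm Im}\,z|^2$ is uniform on $[0,1]$, this
region has measure $\delta$. In this state $\langle|z-z'|^2\rangle=2$. Also,
${\rm Im}\,z^\dagger z'={\rm Re}\,z\cdot{\rm Im}\,z'
-{\rm Im}\,z\cdot{\rm Re}\,z'$, and the two terms are uncorrelated, each with
variance at most $\delta/4$. The two sums in (\ref{model}) contain at most
$6n^2L^3$ and $3n^2L^3$ terms, so
\[
-\frac{\ln Z}{nL^3}\le6K\left(2+\frac{\gamma\delta}2\right)+3\epsilon K
+\ln\frac1\delta .
\]
We set $K=1/30$ and $\delta=10/\gamma$, and combine this with (\ref{lower}).
For $\gamma\ge120$ the result is
\begin{equation}
1-\langle|\boldsymbol\Psi_i|^2\rangle\le\frac{20}\gamma
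\left(\frac32+\ln\frac\gamma{10}\right)<\frac23 .
\label{local}
\end{equation}

The second step converts this local order into long-range order, by the method
of Fr\"ohlich, Simon and Spencer~\cite{FSS}. The $\gamma$ term is not
reflection positive across bonds, so we reflect in planes of sites. Let
$\Phi_i=(\boldsymbol\Psi_i,{\bf N}_i)\in\mathbb R^9$. By (\ref{fierz}), the
last term of (\ref{model}) equals, up to on-site terms,
\[
\frac\beta2\sum_\ell|\nabla_\ell\Phi|^2,\qquad
\beta=\frac{\epsilon Kn}4\ge10 .
\]
Here $\ell=(i,i+2\mu)$ runs over the links of length two, and
$\nabla_\ell\Phi=\Phi_{i+2\mu}-\Phi_i$. Let $Z(h)$ be the partition function
with $\nabla_\ell\Phi$ replaced by $\nabla_\ell\Phi-h_\ell$.

Choose two parallel planes of sites a distance $L/2$ apart, and fix the spinors
on them. The two halves of the lattice then interact only through the links
$\ell$ whose midpoints lie on the planes and whose ends are mirror images. We
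write the Gaussian factor of each such link as a Fourier integral, in which
$h_\ell$ appears only as a phase. The Schwarz inequality then gives
$Z(h)^2\le Z(h^+)Z(h^-)$. The fields $h^\pm$ vanish on the crossing links,
agree with $h$ in the planes and in one half, and are reflected into the other
half.

The function $Z(h)$ has a maximum, since it vanishes as $|h|\to\infty$. Take a
maximizer with the fewest nonzero $h_\ell$. Then $h^+$ and $h^-$ are also
maximizers. If any crossing link had $h_\ell\ne0$, one of them would have fewer
nonzero entries than $h$. Every link crosses some plane, so $h=0$, and
$Z(h)\le Z(0)$ for all $h$. We expand this inequality to second order and take
for $h$ the gradient of a plane wave. For each real component of $\Phi$, this
gives
\begin{equation}
\langle|\Phi(q)|^2\rangle\le\frac1{4\beta\sum_\mu\sin^2q_\mu},\qquad
\Phi(q)=L^{-3/2}\sum_ie^{iq\cdot i}\Phi_i .
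\end{equation}

Finally, consider the sum rule
$\langle|\boldsymbol\Psi_0|^2\rangle
=L^{-3}\sum_q\langle|\boldsymbol\Psi(q)|^2\rangle$. The eight momenta with all
$q_\mu\in\{0,\pi\}$ contribute exactly the average in (\ref{lro}). As
$L\to\infty$, the others contribute at most $6G_0/\beta<1/6$. By
(\ref{local}), the total exceeds $1/3$. This proves (c).

Together, the three statements show that for $\gamma\ge120$ the disordered
phase ends at some $K$ between $1/(27+6\gamma)$ and $1/30$. Throughout this
interval the spinon correlation length is below five lattice spacings. The
transition therefore cannot be the $O(4)$ one, at which the spinon gap closes.
The order is caused by the stiffness ratio: at $\gamma=0$, with the same $K$,
$n$ and $\epsilon$, the system is disordered by (a). There is no conflict with
(\ref{large}), where $M$ is large compared with the number of neighbors of a
spinon. In (\ref{model}) the opposite is true.

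We now compare these results with other work. The nonrenormalization of a
photon mass is standard~\cite{ZJ}, and gauge invariance fixes the penetration
depth exponent of a superconductor in a similar way~\cite{HT}. The new elements
here are its consequences (\ref{series}) and (\ref{y}) for the magnet, and the
functions (\ref{full}) and (\ref{nu}). Bonati, Pelissetto and
Vicari~\cite{BPV} estimated the dimension of the photon mass as $1.4(1)$, for
$M=25$ in the Lorenz gauge. Their fit was made at the critical coupling of the
massless model, and it assumes that this dimension exceeds
$1/\nu_{CP}=1.247(12)$. According to (\ref{y}) it does not. The shift of $g_c$,
linear in $\kappa$, then dominates, and we expect such a fit to return
$1/\nu_{CP}$ at large sizes. The same authors argued that continuous
transitions with $z$ as the order parameter are in the $O(2M)$ class. Our
theorem shows that $z$ need not be the order parameter. Pair order without
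single-particle order is familiar from generalized $XY$ models~\cite{LG}, where
it is produced by a strong explicit pair coupling. Here it is produced by the
longitudinal stiffness.

In summary, we have extended the result of Ref.~\cite{CS} to all positive
stiffness ratios at large $M$, found the exact crossover exponent, and obtained
the full crossover at order $1/M$. For physical spins, the binding of spinons
suggested in Ref.~\cite{CS} does occur at large ratios in the model
(\ref{model}), so the $O(4)$ behavior does not hold for all ratios in general.
Several questions remain. We have not determined the order of the pairing
transition, the threshold $\gamma=120$ is not optimal, and our proof does not
cover the nearest-neighbor action (\ref{lat}) at $M=2$. Also, the $CP^{M-1}$
point of the $1/M$ expansion contains no monopoles, and at $M=2$ the
monopole-free theory differs from the $O(3)$ model~\cite{MV}. Our crossover
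functions should therefore be tested at large $M$, for instance in the lattice
model of Ref.~\cite{BPV}.

\end{document}
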